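# Sobolev Maps into Wasserstein Space Obey a Superposition Principle with a Sharp Square-Root Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider families of probability measures on $\mathbb R^d$, indexed by a $k$-dimensional parameter, that have finite Dirichlet energy $\mathcal E^2$ for the 2-Wasserstein metric. For curves, the superposition principle represents such a family by a random Sobolev path with the same energy. For $k\ge2$ this principle is known to fail, and we determine what replaces it. If the measures have finite average entropy $H$, the family is represented by a random special function of bounded variation. Its expected Dirichlet energy is exactly $\mathcal E^2$, and its jumps have expected total size at most $C_k\mathcal E\sqrt H$. For arbitrary measures, there is a representation whose mean increment at distance $h$ is at most $C_k\mathcal Eh\sqrt{\log(1/h)}$. The constants do not depend on $d$, and both square roots are optimal already for $k=d=2$.

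## 1 Introduction

A family of probability measures $(\mu_x)$ indexed by a parameter $x$ is a basic object in several fields. It is a conditional distribution in statistics, a soft map in geometry processing [23], and, when each measure has $Q$ equal atoms, a multiple-valued function in geometric measure theory [12]. One often wants a single random function $u$ such that $u(x)$ has law $\mu_x$, and one wants $u$ to inherit the regularity of the family.

On an interval this is possible without loss. By the superposition principle [4, 20], a curve of finite kinetic energy in Wasserstein space is the family of marginals of a random Sobolev path with the same expected energy. Brenier [7] introduced a Dirichlet energy for several parameters and asked whether the principle extends. Lavenant [17] showed that it does not. The two complex square roots of $x$ are exchanged along a loop around the origin, so any choice between them must jump. This leaves open whether a representation exists once jumps are allowed, and how large the jumps must be.

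We answer both questions. Our contributions are as follows.

- For measures of finite average entropy, we prove a superposition principle in the space $SBV$. The Dirichlet energy is preserved exactly, and the jumps are bounded by the geometric mean of energy and entropy.
- For arbitrary measures, we construct a representation that misses bounded variation by only a factor $\sqrt{\log(1/h)}$ at scale $h$. The exponent $1/2$ persists for the $p$-Wasserstein metric for every $1<p<\infty$.
- We prove matching lower bounds. In particular, the optimal constant for labeling the values of a $Q$-valued Sobolev map has order $\sqrt{\log Q}$.

**Other related works.** Superposition principles for curves of bounded variation or fractional regularity appear in [1, 2], and the gap between Eulerian and Lagrangian energies is studied in [18]. Regular selections of multiple-valued curves are constructed in [11]. Selections of bounded variation are known for the phase of a circle-valued map [10], for covering spaces [8], and for roots of smooth polynomials [21].

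The closest upper bounds come from simultaneous couplings. All measures on an $N$-point metric space can be coupled with an $O(\log N)$ loss in the 1-Wasserstein cost [9, 14, 16]. On $\mathbb R^d$, the costs $|y-y'|^q$ with $q<1$ admit a finite loss that depends on $d$ [19]. For our problem these methods lose a full logarithm or a power of $h$.

We borrow random dyadic trees from this literature, and the telescoping of ratios of ball masses from [14]. Our square-function estimate is in the spirit of Dorronsoro's theorem [13] and its metric version [5]. The lower bound repeats the square-root obstruction at many scales with square-summable amplitudes, a device used for normal currents by Schioppa [22] and related to Laakso's construction [15]. The main new ingredient is Lemma 1, which shows that optimal couplings along a Sobolev family nearly commute, with errors that are square-summable over scales.

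## 2 Measure-Valued Maps and their Random Representations

In this section we define the energy and then construct the random function used in all our upper bounds.

### 2.1 Dirichlet energy and lifts

To avoid boundary terms, we work on the torus $\mathbb T^k=\mathbb R^k/\mathbb Z^k$, with coordinate vectors $e_1,\dots,e_k$. Let $x\mapsto\mu_x$ be a Borel family of probability measures on $\mathbb R^d$, and let $M(dx,dy)=dx\,\mu_x(dy)$. For $h\in\mathbb R^k$, put
$$
w(h)=\int_{\mathbb T^k}W_2^2(\mu_x,\mu_{x+h})\,dx,\qquad \mathcal E_i^2=\sup_{t>0}\frac{w(te_i)}{t^2},\qquad \mathcal E^2=\sum_{i=1}^k\mathcal E_i^2 .
$$
We call $\mathcal E^2$ the Dirichlet energy. It equals $\int|\nabla f|^2$ when $\mu_x=\delta_{f(x)}$. The function $\sqrt w$ is even and subadditive. Hence, if $\mathcal E<\infty$,
$$
w(h)\le\mathcal E^2|h|^2\qquad\text{and}\qquad 4^nw(2^{-n}e_i)\uparrow\mathcal E_i^2. \tag{1}
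$$

A *lift* of $\mu$ is a jointly measurable random function $u:\mathbb T^k\to\mathbb R^d$ such that $u(x)\sim\mu_x$ for almost every $x$. We write
$$
V_h(u)=\int|u(x+h)-u(x)|\,dx .
$$
The derivative of a function $u\in BV$ has an absolutely continuous part $\nabla u\,dx$, a jump part and a Cantor part. The function belongs to $SBV$ if the Cantor part vanishes [3]. The total size of its jumps is
$$
\operatorname{Jump}(u)=\int_{J_u}|u^+-u^-|\,d\mathcal H^{k-1}.
$$

### 2.2 Optimal steps and the dyadic lift

Write $\|\cdot\|$ for the $L^2$ norm of a random vector or matrix. Let $Z=(X,Y)\sim M$. An *$h$-step from $Z$* is a random vector $\xi$ such that $Z'=(X+h,Y+\xi)$ also has law $M$. Given $X$, the pair $(Y,Y+\xi)$ couples $\mu_X$ with $\mu_{X+h}$. Therefore the *excess*
$$
\eta(\xi)=\|\xi\|^2-w(h)
$$
is nonnegative. We call the step *optimal* if its excess is zero. In that case $-\xi$ is an optimal $(-h)$-step from $Z'$.

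Optimal plans can be chosen measurably in $x$ [24, Corollary 5.22]. For each $h$, we fix such a choice and disintegrate it. This gives a kernel that draws an optimal $h$-step from any $Z\sim M$, using fresh randomness. We call the result a *kernel step* and denote its conditional mean by $b_h(Z)$.

**Definition (dyadic lift).** Draw a root $Z_0=(S,Y_0)\sim M$. For $z\in[0,1)^k$, let $z_l$ be obtained by truncating each coordinate after $l$ binary digits. Pass from $Z_{l-1}=(S+z_{l-1},Y_{l-1})$ to $Z_l=(S+z_l,Y_l)$ as follows: for $i=1,\dots,k$, take a kernel $2^{-l}e_i$-step if the $l$th digit of the $i$th coordinate of $z$ is one. Two points use the same steps as long as the digits read so far agree. Set
$$
U(z)=\lim_{l\to\infty}Y_l,\qquad u(x)=U(x-S),
$$
with arguments taken modulo one.

For fixed $z$, the norms of the steps sum to at most $k\mathcal E$. The limit therefore exists almost surely, and we set it to zero otherwise. Since $Z_l\sim M$ for all $l$, we have $(S+z,U(z))\sim M$. Integrating over $z$ shows that $u$ is a lift and that
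$$
\mathbb EV_h(u)=\int\mathbb E|U(z+h)-U(z)|\,dz. \tag{2}
$$
Our analysis uses only that the root has law $M$ and that every step in the tree is optimal.

## 3 Main Theoretical Results

We first treat discrete measures, for which an exact superposition principle holds, and then arbitrary measures. Throughout, $C_k$ and $C$ denote constants that depend only on $k$.

### 3.1 Superposition with exact energy for discrete measures

**Assumption A** (finite energy). The law $M$ has a finite second moment, and $\mathcal E<\infty$.

**Assumption B** (finite entropy). The average Shannon entropy
$$
H=\int\log_2\frac1{\mu_x(\{y\})}\,M(dx,dy)
$$
is finite.

Assumption B allows infinitely many atoms, and it allows atoms to merge and split as $x$ varies.

**Theorem 1** (Superposition in $SBV$). *Under Assumptions A and B, the dyadic lift belongs to $SBV$ almost surely, and*
$$
\mathbb E\int|\nabla u|^2\,dx=\mathcal E^2,\qquad \mathbb E\operatorname{Jump}(u)\le C_k\,\mathcal E\sqrt H .
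$$

**Corollary 1** (Multiple-valued maps). *Suppose that Assumption A holds and that each $\mu_x$ is an average of $Q$ Dirac masses. Then there are $u_1,\dots,u_Q\in SBV$ such that*
$$
\mu_x=\frac1Q\sum_{a=1}^Q\delta_{u_a(x)}\ \text{ for a.e. }x,\qquad \frac1Q\sum_{a=1}^Q\operatorname{Jump}(u_a)\le C_k\,\mathcal E\sqrt{\log_2Q}.
$$

**Remark 1.** The energy identity is the same as in the classical principle for curves. The obstruction in several parameters is carried entirely by the jumps.

**Remark 2.** The constants do not depend on $d$ or on any separation between atoms. If all $\mu_x$ are supported on a closed set, such as an embedded manifold, the lift takes its values in that set.

### 3.2 Optimal regularity for general measures

**Theorem 2** (Modulus of the lift). *Let $0<|h|\le1/16$.*

*(a) Under Assumption A, the dyadic lift satisfies*
$$
\mathbb EV_h(u)\le C_k\,\mathcal E\,|h|\sqrt{\log(1/|h|)}.
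$$

*(b) Let $1<p<2$. Suppose that $M$ has a finite $p$th moment and that $\int W_p^p(\mu_x,\mu_{x+g})\,dx\le\Lambda^p|g|^p$ for all $g$. Then the dyadic lift built from $W_p$-optimal plans satisfies*
$$
\mathbb EV_h(u)\le C_{k,p}\,\Lambda\,|h|\sqrt{\log(1/|h|)}\,\log\log(1/|h|).
$$

Part (a) also covers $p>2$, because $W_2\le W_p$. The next result applies to every lift, however it is constructed.

**Theorem 3** (Matching lower bounds). *Let $k,d\ge2$. There are families with the following properties, each 2-Lipschitz for $W_2$ and $C_p$-Lipschitz for $W_p$ for every $p<\infty$.*

*(a) For every $J\ge1$, there is a family of averages of $2^J$ Dirac masses for which every $SBV$ lift satisfies*
$$
\sqrt2\;\mathbb E\operatorname{Jump}(u)\ge\sqrt J/256-4 .
$$

*(b) For every sufficiently small $t>0$, there is a family for which every lift satisfies, almost surely and with an absolute constant $c>0$,*
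$$
V_{te_1}(u)+V_{te_2}(u)\ge c\,t\sqrt{\log(1/t)}.
$$

*(c) There is a family for which every lift is almost surely not in $BV$.*

**Remark 3.** Part (a) shows that the growth in $H$ in Theorem 1 and in $Q$ in Corollary 1 is optimal. Part (c) shows that Assumption B cannot be dropped. By part (b), Theorem 2 is optimal up to constants for $2\le p<\infty$. For $1<p<2$ it has the optimal power of the logarithm, but we do not know whether the iterated logarithm is needed.

### 3.3 Proof highlights

We outline the quadratic case. Complete proofs are in the appendices.

A dyadic wall of scale $2^{-j}$ separates two points at distance $|h|$ with probability about $2^j|h|$. The triangle inequality bounds the resulting jump by a multiple of $2^{-j}\mathcal E$. This gives the same cost at every scale, and hence a full logarithm. To improve it, we consider
$$
\Delta(h)=4w(h)-w(2h)\ge0,
$$
which measures how far the family is from being geodesic along lines. These defects telescope: by (1), for every $v\in\mathbb R^k$,
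$$
\sum_{l\in\mathbb Z}4^l\Delta(2^{-l}v)\le4\mathcal E^2|v|^2. \tag{3}
$$
Although $\Delta$ involves only distances along lines, it also controls the interaction between directions.

**Lemma 1** (Optimal steps are almost linear). *Let $\omega(g,h)^2=\Delta(g)+\Delta(h)+\Delta(g+h)+\Delta(g-h)$. If $\xi$ is any optimal $g$-step from $Z$ to $Z'$, then*
$$
\|\xi-b_g(Z)\|+\|(b_{g+h}-b_g-b_h)(Z)\|+\|b_h(Z')-b_h(Z)\|\le C\,\omega(g,h).
$$

Thus the lift follows a random affine function on each dyadic cube, and only the errors of this approximation produce jumps.

Fix $h=2^{-n}e_i$ with $n\ge1$. For $0\le j<n$, let $F_j$ be the set of $z$ such that $z$ and $z+h$ modulo one share a dyadic cube of side $2^{-j}$ but no smaller one. These sets partition $[0,1)^k$, and $|F_j|\le2^{j+1-n}$.

**Lemma 2** (Increments across dyadic walls). *There are numbers $\gamma_j\ge2^{j-n}\mathcal E$ with $\sum_{j<n}\gamma_j^2\le C\mathcal E^2$ such that*
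$$
\|U(z+h)-U(z)\|\le2^{-j}\gamma_j\qquad\text{for all }z\in F_j.
$$

Theorem 2(a) follows by the Cauchy–Schwarz inequality over the $n$ scales. For Theorem 1, we observe that a jump joins two atoms of the same measure. Entropy limits the number of distance scales at which this can happen.

**Lemma 3** (Entropy counts the scales). *Under Assumption B, there are numbers $(q_s)_{s\in\mathbb Z}$ with $\sum_sq_s\le6H$ such that, whenever $(X,Y)\sim M$ and $(X,Y')\sim M$,*
$$
\mathbb P\big(2^{-s}<|Y-Y'|\le2^{1-s}\big)\le q_s.
$$

## 4 Conclusion

The superposition principle survives in several parameters once jumps are allowed. For measures of finite entropy it holds with exact energy, and the jumps cost the square root of the entropy. For general measures the cost is the square root of the number of scales. Both bounds are optimal and independent of the ambient dimension. They are attained by a simple procedure, which composes pairwise optimal couplings along a randomly shifted dyadic tree.

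## Appendix A. Proofs of the Lemmas

### A.1 Proof of Lemma 1

*Step 1: a step with small excess is nearly determined by its starting point.* Let $\xi$ be an $h$-step and $\xi'$ a $(-h)$-step from the same $Z$, with any joint law. Then $\xi-\xi'$ is a $2h$-step from $(X-h,Y+\xi')$, so $\|\xi-\xi'\|^2\ge w(2h)$. The parallelogram identity gives
$$
\|\xi+\xi'\|^2\le\Delta(h)+2\eta(\xi)+2\eta(\xi'). \tag{4}
$$
Take $\xi'$ to be a kernel step and condition on $(Z,\xi)$. By Jensen's inequality, $\|\xi+b_{-h}(Z)\|^2\le\Delta(h)+2\eta(\xi)$. Applying this to a kernel $h$-step and conditioning on $Z$ gives the first inequality below. The second follows for every $h$-step $\xi$ by the triangle inequality:
$$
\|(b_h+b_{-h})(Z)\|^2\le\Delta(h),\qquad \|\xi-b_h(Z)\|\le2\sqrt{\Delta(h)+2\eta(\xi)}. \tag{5}
$$
This bounds the first term in the lemma.

*Step 2: two optimal steps compose with small excess.* Let $\xi_g$ and $\xi_h$ be optimal steps from the same point, with any joint law. Add kernel steps $\xi_{-g}$ and $\xi_{-h}$ from that point. By (4),
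$$
\begin{aligned}
\sum_{\sigma,\tau=\pm1}\|\xi_{\tau h}-\xi_{\sigma g}\|^2
&=4w(g)+4w(h)-2\,\mathbb E\langle\xi_g+\xi_{-g},\,\xi_h+\xi_{-h}\rangle\\
&\le4w(g)+4w(h)+\Delta(g)+\Delta(h).
\end{aligned}
$$
Each $\xi_{\tau h}-\xi_{\sigma g}$ is a $(\tau h-\sigma g)$-step, so it has nonnegative excess. Consequently $0\le\eta(\xi_h-\xi_g)\le P(g,h)$, where
$$
P(g,h)=4w(g)+4w(h)-2w(g+h)-2w(g-h)+\Delta(g)+\Delta(h).
$$
In particular, $P$ is nonnegative for every pair of vectors. Therefore
$$
\begin{aligned}
\eta(\xi_h-\xi_g)&\le P(g,h)+\tfrac12P(g+h,g-h)\\
&=2\Delta(g)+2\Delta(h)+\tfrac12\Delta(g+h)+\tfrac12\Delta(g-h)\le2\,\omega(g,h)^2.
\end{aligned} \tag{6}
$$

*Step 3: linearity.* Write $\approx$ for equality up to an $L^2$ error $C\omega(g,h)$. The quantity $\omega$ is unchanged when its arguments are exchanged or change sign.

Let $\xi$ be an optimal $g$-step from $Z$ to $Z'$, and let $\xi'$ be a kernel $h$-step from $Z'$. Apply (6) at $Z'$ to the steps $-\xi$ and $\xi'$. It shows that the $(g+h)$-step $\xi+\xi'$ from $Z$ has excess at most $2\omega^2$. Applying (5) to $\xi$, $\xi'$ and $\xi+\xi'$ gives
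$$
b_{g+h}(Z)\approx b_g(Z)+b_h(Z'). \tag{7}
$$
Add the same relation for $-h$ and use $b_h+b_{-h}\approx0$. This yields $b_{g+h}+b_{g-h}\approx2b_g$ in $L^2(M)$. Exchanging $g$ and $h$ yields $b_{g+h}+b_{h-g}\approx2b_h$. Since $b_{g-h}+b_{h-g}\approx0$, the sum of these two relations is $b_{g+h}\approx b_g+b_h$. Comparison with (7) gives $b_h(Z')\approx b_h(Z)$. ∎

### A.2 Proof of Lemma 2

Let $A_l(Z)$ be the $d\times k$ matrix whose $i$th column is $2^lb_{2^{-l}e_i}(Z)$, and put
$$
\alpha_l=2^l\max_{i,i'}\omega(2^{-l}e_i,2^{-l}e_{i'}).
$$
Then $\|A_l(Z)\|\le\mathcal E$, and $\sum_l\alpha_l^2\le C\mathcal E^2$ by (3). If $g=2^{-l}e_{i'}$ and $\xi$ is an optimal $g$-step from $Z$ to $Z'$, Lemma 1 gives
$$
2^l\|\xi-A_l(Z)g\|+\|A_l(Z)-A_{l-1}(Z)\|+\|A_l(Z')-A_l(Z)\|\le C\alpha_l. \tag{8}
$$

Along the branch of the tree leading to $z$, define the random affine functions
$$
\Pi^z_l(v)=Y_l+A_l(Z_l)(v-z_l).
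$$
Passing from $\Pi_{l-1}^z$ to $\Pi_l^z$ consists of replacing $A_{l-1}$ by $A_l$ and taking at most $k$ steps. A step from position $a$ to $a+g$ changes the value at $v$ by
$$
\xi-A_l(Z)g+\big(A_l(Z')-A_l(Z)\big)(v-a-g).
$$
Hence (8) implies
$$
\|\Pi_l^z(v)-\Pi_{l-1}^z(v)\|\le C2^{-l}\alpha_l\qquad\text{whenever }|v-z|\le2^{-l}. \tag{9}
$$
Moreover, $\Pi_l^z(z)\to U(z)$ in $L^2$.

Let $z\in F_j$ with $j\ge1$. Then $z+h\in[0,1)^k$ and $\Pi_j^z=\Pi_j^{z+h}$. By (9), each of the three differences
$$
U(z+h)-\Pi_j^{z+h}(z+h),\qquad \Pi_j^z(z+h)-\Pi_n^z(z+h),\qquad \Pi_n^z(z)-U(z)
$$
has norm at most $C\sum_{l>j}2^{-l}\alpha_l$. The remaining difference $\Pi_n^z(z+h)-\Pi_n^z(z)=b_h(Z_n)$ has norm at most $2^{-n}\mathcal E$. We may therefore take
$$
\gamma_j=2^{j-n}\mathcal E+C\sum_{l>j}2^{j-l}\alpha_l\qquad(1\le j<n). \tag{10}
$$
For $j=0$, take $\gamma_0=2k\mathcal E$, since $\|U(z)-Y_0\|\le k\mathcal E$ for every $z$. Young's convolution inequality gives $\sum_{j<n}\gamma_j^2\le C\mathcal E^2$. ∎

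### A.3 Proof of Lemma 3

Using closed balls, define
$$
G_s=\big\{(x,y):\ \mu_x(B(y,2^{2-s}))\ge2\,\mu_x(B(y,2^{-1-s}))\big\},\qquad q_s=2M(G_s).
$$
Suppose that $2^{-s}<|y-y'|\le2^{1-s}$. The balls of radius $2^{-1-s}$ around $y$ and $y'$ are disjoint, and both lie in the ball of radius $2^{2-s}$ around either point. By considering the lighter of the two, we see that $(x,y)\in G_s$ or $(x,y')\in G_s$. This proves the probability bound.

If $y$ is an atom of $\mu_x$, then
$$
\sum_s\mathbf 1_{G_s}(x,y)\le\sum_s\log_2\frac{\mu_x(B(y,2^{2-s}))}{\mu_x(B(y,2^{-1-s}))}=3\log_2\frac1{\mu_x(\{y\})}.
$$
Under Assumption B this applies $M$-almost everywhere, and integration gives $\sum_sq_s\le6H$. ∎

## Appendix B. Proofs of Theorem 1 and Corollary 1

We use two standard facts [3, Section 3.11]. For $u\in L^1$, the numbers $2^nV_{2^{-n}e_i}(u)$ increase to the total variation $|D_iu|(\mathbb T^k)$. For $u\in BV$, the restriction to almost every line in direction $e_i$ is in $BV$, and the absolutely continuous, jump and Cantor parts of $|D_iu|$ are the integrals of the corresponding parts on these lines. In particular, the dyadic difference quotients converge almost everywhere to $\partial_iu=(\nabla u)e_i$.

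Fix $i$ and let $h=2^{-n}e_i$. Take $z$ uniform and independent of the tree, and put $x=S+z$. Let $\xi_n$ be a kernel $h$-step from $(x,u(x))$, and write
$$
\delta_n=u(x+h)-u(x)=\xi_n+\rho_n .
$$

*Step 1: the remainder.* Conditionally on $z$, both $(x+h,u(x+h))$ and $(x+h,u(x)+\xi_n)$ have law $M$. Thus Lemma 3 applies to their difference $\rho_n$. For $z\in F_j$, Lemma 2 and (1) bound the conditional $L^2$ norm of $\rho_n$ by $2^{1-j}\gamma_j$.

For $0<\varepsilon\le\infty$, let $T(\varepsilon)=\sum_{s:\,2^{-s}<\varepsilon}q_s$. Then $T(\infty)\le6H$, and $T(\varepsilon)\to0$ as $\varepsilon\to0$. Fix $\lambda>0$. On $F_j$, split according to whether $|\rho_n|$ exceeds $\lambda2^{-j}$. This gives
$$
\begin{aligned}
2^n\,\mathbb E\big[|\rho_n|\mathbf 1_{|\rho_n|\le\varepsilon}\big]
&\le\sum_{j<n}2^{j+1}\bigg(\frac{2^j}{\lambda}\,4^{1-j}\gamma_j^2+\sum_{s:\,2^{-s}<\min(\varepsilon,\lambda2^{-j})}2^{1-s}q_s\bigg)\\
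&\le\frac8\lambda\sum_{j<n}\gamma_j^2+8\lambda T(\varepsilon).
\end{aligned}
$$
In the last term, we summed the geometric series in $j$ for each fixed $s$. Optimizing in $\lambda$ yields
$$
2^n\,\mathbb E\big[|\rho_n|\mathbf 1_{|\rho_n|\le\varepsilon}\big]\le C\mathcal E\sqrt{T(\varepsilon)}. \tag{11}
$$

With $\varepsilon=\infty$, we obtain $2^n\mathbb E|\delta_n|\le\mathcal E+C\mathcal E\sqrt H$. By monotone convergence, $u\in BV$ almost surely. Also,
$$
\mathbb P(\rho_n\ne0)\le T(\varepsilon)+\mathbb E|\rho_n|/\varepsilon .
$$
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $\mathbb P(\rho_n\neq0)\to0$. Hence $2^n\xi_n\to\partial_iu(x)$ in probability.

*Step 2: the energy identity.* We show that the variables $|2^n\xi_n|^2$ are uniformly integrable. Put $E_n=4^nw(2^{-n}e_i)$, so that $E_n\uparrow\mathcal E_i^2$. For $m<n$, start from $Z\sim M$ and take $K=2^{n-m}$ successive kernel $h$-steps $\xi^{(1)},\dots,\xi^{(K)}$. Each has the law of $\xi_n$, and their sum $\zeta$ is a $2^{-m}e_i$-step. The variance identity gives
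$$
\frac1K\sum_{a=1}^K\|2^n\xi^{(a)}-2^m\zeta\|^2+4^m\eta(\zeta)=E_n-E_m .
$$
Furthermore, $4^m\Delta(2^{-m}e_i)=4(E_m-E_{m-1})$. By (5), some index $a$ therefore satisfies
$$
\|2^n\xi^{(a)}-2^mb_{2^{-m}e_i}(Z)\|\le C\sqrt{\mathcal E_i^2-E_{m-1}} .
$$
The law of the second vector does not depend on $n$, and the right side tends to zero as $m\to\infty$. This proves uniform integrability.

It follows that $2^n\xi_n\to\partial_iu(x)$ in $L^2$, and
$$
\mathbb E\int|\partial_iu|^2=\lim_nE_n=\mathcal E_i^2 .
$$
Summing over $i$ proves the energy identity.

*Step 3: the singular part.* By Step 2 and (11), the singular part $D_i^su$ satisfies
$$
\mathbb E|D_i^su|(\mathbb T^k)=\lim_n2^n\mathbb E|\delta_n|-\mathbb E\int|\partial_iu|\le\limsup_n2^n\mathbb E|\rho_n|\le C\mathcal E\sqrt H.
$$
Summing over $i$ bounds $\mathbb E\operatorname{Jump}(u)$.

It remains to exclude a Cantor part $D_i^cu$. For every $u\in BV$ and $\varepsilon>0$,
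$$
\int|\partial_iu|+|D_i^cu|(\mathbb T^k)\le\liminf_n2^n\int|\delta_n|\mathbf 1_{|\delta_n|\le\varepsilon}\,dx. \tag{12}
$$
To see this on a line, remove small closed intervals around the finitely many jumps larger than $\varepsilon/2$. On the remaining open set, $|\delta_n|\le\varepsilon$ for large $n$. Apply lower semicontinuity of the variation there, and then shrink the intervals. Integrating over lines and using Fatou's lemma gives (12).

Pointwise, $|\delta_n|\mathbf 1_{|\delta_n|\le\varepsilon}\le|\xi_n|+|\rho_n|\mathbf 1_{|\rho_n|\le2\varepsilon}$. Taking expectations in (12), and using Step 2 and (11), we obtain
$$
\mathbb E|D_i^cu|(\mathbb T^k)\le C\mathcal E\sqrt{T(2\varepsilon)} .
$$
Letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎

**Proof of Corollary 1.** Between two averages of $Q$ Dirac masses, some optimal plan is given by a permutation. Label the atoms of $\mu_S$ measurably, with multiplicity, and carry all labels down the tree by measurably chosen optimal permutations. The limits define random functions $u_1,\dots,u_Q$. Their empirical measure is $\mu_x$ for almost every $x$, because
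$$
\mathbb EW_2^2(\mu_{S+z_l},\mu_{S+z})=w(z-z_l)\to0 .
$$
Following one uniformly random label gives a tree whose root has law $M$ and whose steps are optimal. The proof of Theorem 1 applies to it, with $H\le\log_2Q$. Thus all $u_a$ are almost surely in $SBV$, and the stated bound holds in expectation over $S$. Some value of $S$ satisfies both properties. ∎

## Appendix C. Proof of Theorem 2

**(a)** For $h=2^{-n}e_i$, identity (2) and Lemma 2 give
$$
\mathbb EV_h(u)\le2^{1-n}\sum_{j<n}\gamma_j\le C\mathcal E\,2^{-n}\sqrt n . \tag{13}
$$
The function $h\mapsto\mathbb EV_h(u)$ is even, subadditive and continuous. Expanding each coordinate of a general $h$ in binary and summing (13) proves the claim.

**(b)** In this part, $\|\cdot\|$ is the $L^p$ norm, constants may depend on $p$, and
$$
w(h)=\Big(\int W_p^p(\mu_x,\mu_{x+h})\,dx\Big)^{2/p}.
$$
Define $\eta$, $\Delta$, $b_h$ and $A_l$ as before. Then (3) holds with $\Lambda$ in place of $\mathcal E$. The Ball–Carlen–Lieb inequality [6] states that
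$$
\|f-f'\|^2+(p-1)\|f+f'\|^2\le2\|f\|^2+2\|f'\|^2 .
$$
It holds for $\mathbb R^d$-valued functions because Euclidean space embeds isometrically in $L^p$. Hence (4) and (5) remain true up to constant factors. Put
$$
\beta_l^2=4^l\max_i\{\Delta(2^{-l}e_i)+\Delta(2^{1-l}e_i)\},
$$
so that $\sum_{l\in\mathbb Z}\beta_l^2\le C\Lambda^2$.

We bound the three terms of (8). The first is at most $C\beta_l$ by (5).

For the second, let $v=2^{-l}e_i$ and take two successive kernel $v$-steps $\xi,\xi'$. By (4) at the middle point, $\|\xi-\xi'\|^2\le C\Delta(v)$. The $2v$-step $\xi+\xi'$ has excess at most $\Delta(v)$ by the triangle inequality. Now (5) gives $\|A_l(Z)-A_{l-1}(Z)\|\le C\beta_l$.

For the third, fix an integer $L\ge0$. Follow the given $g$-step from $Z$ to $Z'$ by a kernel $2^Lv$-step $\zeta$ and then by a kernel $(-g)$-step. The total displacement $\zeta'$ is a $2^Lv$-step from $Z$, and $\|\zeta'-\zeta\|\le2^{1-l}\Lambda$. Its excess is therefore at most $8\cdot2^L4^{-l}\Lambda^2$. Applying (5) to $\zeta$ and $\zeta'$, for each $i$, gives
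$$
\|A_{l-L}(Z')-A_{l-L}(Z)\|\le C\big(\beta_{l-L}+2^{-L/2}\Lambda\big).
$$
We pass from $A_{l-L}$ to $A_l$ by $L$ applications of the second bound. Thus (8) holds with
$$
\alpha_l=2^{-L/2}\Lambda+\sum_{m=0}^L\beta_{l-m}.
$$

The derivation of (10) from (8) used only the triangle inequality, so it applies here. By the Cauchy–Schwarz inequality,
$$
\sum_{j<n}\gamma_j\le C\Lambda\big(n2^{-L/2}+(L+1)\sqrt n\big).
$$
Choose $L=\lceil\log_2n\rceil$ and conclude as in (a). ∎

## Appendix D. Proof of Theorem 3

It suffices to treat $k=d=2$, because the family can be made constant in further parameters and embedded in a larger space. Identify the target with $\mathbb C$.

*The construction.* Let $a_1\ge a_2\ge\dots\ge0$ satisfy $\sum_ja_j^2\le1$. For $j\ge1$, tile the torus by squares of side $r_j=128^{-j}$. On a square with center $c$, put
$$
\varphi_j(x)=\min\{|x-c|_\infty,\ r_j/2-|x-c|_\infty\}\in[0,r_j/4].
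$$
Call a square of level $j$ *active* if $\varphi_l\ge10r_j$ throughout it for every $l<j$. An inactive square lies in $\{\varphi_l<11r_j\}$ for some $l<j$, and this set has area at most $48r_j/r_l$. Since $48/127<1/2$, at least half of the squares of each level are active.

Define
$$
f_j(x)=a_j\varphi_j(x)\exp\big(\tfrac{\mathrm i}2\arg(x-c)\big)
$$
on active squares, and $f_j=0$ elsewhere. This function is defined up to sign. With independent uniform signs $\sigma_j$, let $\mu_x$ be the law of $\sum_j\sigma_jf_j(x)$.

Every local branch of $f_j$ has directional derivatives at most $2a_j$, and $f_j$ vanishes at the centers and on the boundaries of the squares. Hence
$$
\min_\pm|f_j(x)\pm f_j(x')|\le2a_j|x-x'| .
$$
Couple the signs accordingly. Their orthogonality shows that $\mu$ is 2-Lipschitz for $W_2$, and Khintchine's inequality shows that it is $C_p$-Lipschitz for $W_p$.

*The main estimate.* We claim that if $u$ is measurable and $u(x)\in\operatorname{supp}\mu_x$ almost everywhere, then
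$$
V_{te_1}(u)+V_{te_2}(u)\ge\frac t{256}\sum_{j\le J}a_j\qquad\text{whenever }0<t\le\frac{a_Jr_J}{100\sqrt J}. \tag{14}
$$

Fix $j\le J$ and an active square $B$ of level $j$, with center $c$. Put $\lambda_j=a_jr_j$. Let $I$ be the set of levels $l\le j$ at which the square containing $B$ is active. For $x$ in the ring $r_j/8\le|x-c|_\infty\le3r_j/8$, consider the set
$$
\Sigma(x)=\Big\{\sum_{l\in I}\pm f_l(x)\Big\}.
$$

Distinct sign patterns give points at distance at least $\lambda_j/4$. If they differ only at level $j$, this follows from $|f_j(x)|\ge\lambda_j/8$. Otherwise, let $l<j$ be the first level at which they differ, and let $l'$ be the next element of $I$. Activity at level $l'$ gives $|f_l(x)|\ge10a_lr_{l'}$, while the later terms have total modulus at most $a_lr_{l'}$. The distance is then at least $18a_lr_{l'}\ge\lambda_j$.

Also, $\sum_{l>j}|f_l|\le\lambda_j/500$. Thus, for almost every $x$ in the ring, $u(x)$ lies within $\lambda_j/500$ of exactly one point of $\Sigma(x)$.

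For almost every offset $o\in[0,t)^2$, this holds at all points of the lattice $o+t\mathbb Z^2$ in the ring. The ring contains at least $r_j/(8t)$ disjoint square lattice loops around $c$. Take one of them. Start from the point of $\Sigma$ nearest to $u$ at its first vertex, and continue all branches continuously around the loop. Along each edge, the continued point moves by at most $2t\sqrt J\le\lambda_j/50$.

Suppose that every increment of $u$ along the loop were smaller than $\lambda_j/8$. Since
$$
\tfrac1{500}+\tfrac18+\tfrac1{50}<\tfrac14-\tfrac1{500},
$$
induction along the loop would show that the continued point remains the one within $\lambda_j/500$ of $u$. After a full turn, however, $f_j$ has changed sign, so the continued point differs from the initial one. This is a contradiction. Each loop therefore has an edge whose increment is at least $\lambda_j/8$.

Integrating over $o$ and summing over the active squares gives
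$$
\sum_{i=1}^2\big|\{x:\ |u(x+te_i)-u(x)|\ge\lambda_j/8\}\big|\ge t^2\cdot\frac{r_j}{8t}\cdot\frac1{2r_j^2}=\frac t{16r_j}.
$$
The intervals $(\lambda_j/16,\lambda_j/8]$, $j\le J$, are disjoint. Restricting the layer-cake formula to them proves (14). By Fubini's theorem, (14) applies to almost every realization of any lift.

*Conclusion.* For (c), take $a_j=1/(2j)$. The series $\sum_j a_j$ diverges, so (14) excludes bounded variation.

For (a) and (b), take $a_j=J^{-1/2}$ for $j\le J$ and $a_j=0$ afterwards. Then each $\mu_x$ is an average of $2^J$ Dirac masses, and the lower bound in (14) equals $t\sqrt J/256$ for $t\le128^{-J}/(100J)$. Choosing the largest admissible $J$ for a given $t$ proves (b).

For (a), letting $t\to0$ gives $\sum_{i\le2}|D_iu|(\mathbb T^2)\ge\sqrt J/256$. Away from the centers and boundaries of the squares, $u$ takes its values among finitely many locally Lipschitz branches $\sum_j\pm f_j$. Two $BV$ functions have the same absolutely continuous gradient almost everywhere on the set where they agree [3, Proposition 3.73 and Theorem 3.83]. Since $u(x)\sim\mu_x$, it follows that
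$$
\mathbb E|\partial_iu(x)|^2=\sum_j|\partial_if_j(x)|^2\le4\qquad\text{for almost every }x .
$$
The absolutely continuous parts thus contribute at most $4$ in expectation. For an $SBV$ lift, the remaining variation is at most $\sqrt2\operatorname{Jump}(u)$, which proves (a). ∎
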